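# A SHORT PROOF OF THE QUENCHED CENTRAL LIMIT THEOREM FOR RANDOM WALK IN MARKOVIAN ENVIRONMENT

Claude

*Autonomous unpublished manuscript*

We give an elementary proof of the quenched central limit theorem of Dolgopyat, Keller and Liverani for walks with bounded steps in a mixing Markovian environment on $\mathbb Z^d$. It consists of a second moment identity for a product martingale and a convexity bound on the time that two walks spend near each other. No absolutely continuous invariant measure is needed.

## 1. Introduction

A random walk in an environment that quickly forgets its past should be diffusive in every dimension, even when the history of the environment is held fixed. Such a quenched central limit theorem (CLT) was proved for space–time independent environments in [5, 16], and for independent Markov chains at the sites, in high enough dimension, in [2, 4]. Dolgopyat, Keller and Liverani [9] obtained it in all dimensions under abstract mixing hypotheses, which they verified for weakly coupled chains. Their theorem or its proof is used in [3, 11]. Here we give a much shorter proof.

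The argument in [9] treats the whole history seen from the particle as a Markov chain. It proves that this chain is ergodic, and applies a quantitative form of the Maxwell–Woodroofe approximation [14]. Its main input is a bound on the close encounters of two walks, obtained from an excursion decomposition and a multiscale gambler's ruin estimate. Excursion arguments also appear in [13]. For a deterministic environment, Dolgopyat and Liverani [10] avoided absolute continuity by proving a two-walk CLT with a polynomial rate. That route uses spectral perturbation theory as well as an encounter estimate.

We keep two ideas from this literature: Gordin's martingale decomposition [12], used in [9] for the annealed CLT, and the use of two walks to compute a variance, due to Bolthausen and Sznitman [7]. The rest is replaced by two observations.

First, if $m_t$ are the annealed martingale increments, one can average McLeish's product $\prod_t(1+im_t/\sqrt N)$ [15] over the walk alone. As with directed polymers [6], the result is a martingale in the environment. Its variance involves only the equal-time covariances of two walks, so no rate in the annealed CLT is required.

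Second, the difference of two walks is a nondegenerate martingale up to a bounded error. A discrete form of Tanaka's formula then bounds the number of encounters in a few lines. The only martingale theorems we quote for the proof of Theorem 1 are Doob's inequality and the strong law for martingales with bounded increments.

One hypothesis must be made explicit. The locality assumption of [9] contains a constant $C_M$ whose growth in $M$ is not specified. The proof there tacitly needs this growth to be at most exponential. We need only $\ln\ln C_M=o(M)$, and we show that the conclusion can fail if there is no restriction at all (Remark 2.3).

Section 2 states the results and derives the CLT (Theorem 1) from an estimate for two walks. That estimate is proved in Section 3, which completes the proof. Section 4 checks the hypotheses for weakly coupled chains (Theorem 2). The Appendix contains the counterexample, on which neither theorem depends.

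CONVENTION. The letter $C$ and the symbol $O(\cdot)$ stand for constants that may depend on the model and on the vector $u$ fixed in Section 2.3. The norm on $\mathbb Z^d$ is the maximum norm.

## 2. Model and results

### 2.1. The walk and its environment

Let $I$ be a compact metric space and $\Theta=I^{\mathbb Z^d}$, with shifts $(\tau^z\theta)^q=\theta^{q+z}$. The environment $\boldsymbol\theta=(\theta_t)_{t\ge0}$ is a Markov chain on $\Theta$ whose transition operator $\mathcal K$ preserves continuity and commutes with the shifts. Its law is $\mathbb P^e_\nu$ when $\theta_0$ has law $\nu$, and $\mathbb P^e_\theta$ when $\theta_0=\theta$.

Let $R\ge1$ be an integer and $\Lambda=\{z\in\mathbb Z^d:\|z\|\le R\}$. Let $(\pi_z(\theta))_{z\in\Lambda}$ be a probability vector which is a continuous function of $(\theta^q)_{q\in\Lambda}$. Given $\boldsymbol\theta$, a walk located at $x$ at time $t$ jumps to $x+z$ with probability $\pi_z(\tau^x\theta_t)$.

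Under the *quenched* law $\mathbf P_{\boldsymbol\theta}$, let $X$ and $Y$ be two independent such walks started at $0$. Fix any initial law $\nu$, and let $\mathbf P$ be the joint law of $(\boldsymbol\theta,X,Y)$. Then $(\theta_t,X_t,Y_t)$ is a Markov chain, with natural filtration $\mathcal F_t$. Given $\mathcal F_t$, the next steps of the two walks and $\theta_{t+1}$ are independent. We write $\mathbf E_{\theta,x,y}$ for expectation when this chain starts at $(\theta,x,y)$.

### 2.2. The environment seen from the particle

The process $\omega_t=\tau^{X_t}\theta_t$ satisfies $\mathbf E(f(\omega_{t+1})\mid\mathcal F_t)=Sf(\omega_t)$, where

$$Sf(\theta)=\sum_{z\in\Lambda}\pi_z(\theta)\,(\mathcal Kf)(\tau^z\theta).\tag{2.1}$$

We use three assumptions, labelled as in [9].

ASSUMPTION (A2) (*Time mixing*). There are a probability measure $\mu$ and $\eta\in(0,1)$ such that, for every continuous $\varphi$ depending on $M$ sites and every $n\geq 0$,

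$$\|S^n\varphi-\mu(\varphi)\|_\infty\le CM\eta^n\|\varphi\|_\infty .$$

ASSUMPTION (A4) (*Locality*). There are $\xi,\tilde\xi>0$ and constants $C_M\ge3$ with the following property. Let $M,L,s\ge1$ be integers, and let $A,B\subset\mathbb Z^d$ have diameters at most $M$ and distance greater than $L$. If $f$ and $f'$ are bounded functions of the environment at times $0,\dots,s$ in $A$ and in $B$, respectively, then for every $\theta$

$$|\operatorname{Cov}_{\mathbb P^e_\theta}(f,f')|\le C_M\,s^{\tilde\xi}L^{-\xi}\|f\|_\infty\|f'\|_\infty .\tag{2.2}$$

The constants satisfy

$$\ln\ln C_M=o(M).\tag{2.3}$$

ASSUMPTION (A5) (*Ellipticity*). There are $\gamma>0$ and a set $\Lambda_0\subset\Lambda$, contained in no affine hyperplane, such that $\mathbb P^e_\nu$-almost surely $\pi_z(\tau^x\theta_t)\ge\gamma$ for all $z\in\Lambda_0$, $x\in\mathbb Z^d$ and $t\ge0$.

Define

$$g=\sum_z z\pi_z,\qquad v=\mu(g),\qquad h=\sum_{n\ge0}S^n(g-v).$$

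By (A2), $h$ is continuous, $h-Sh=g-v$, and $\|S^nh\|_\infty\le C\eta^n$. Hence

$$\widetilde X_t:=X_t-tv+h(\omega_t)\tag{2.4}$$

is an $\mathcal F_t$-martingale with bounded increments, from any initial state. Define $\widetilde Y_t$ in the same way. The next lemma is a case of Breiman's strong law [8].

LEMMA 2.1. *There is a deterministic matrix $\Sigma^2\ge0$ such that, $\mathbf P$-almost surely,*

$$\frac{X_n}{n}\to v,\qquad \frac1n\sum_{t=1}^n(\widetilde X_t-\widetilde X_{t-1})(\widetilde X_t-\widetilde X_{t-1})^{\mathrm T}\to\Sigma^2 .$$

PROOF. A martingale with bounded increments is almost surely $o(n)$. Applied to (2.4), this gives the first limit.

If $\varphi$ is continuous and local, (A2) gives a bounded solution of $H-SH=\varphi-\mu(\varphi)$. Thus $\sum_{t<n}(\varphi(\omega_t)-\mu(\varphi))$ differs by $O(1)$ from the martingale $\sum_{t<n}(H(\omega_{t+1})-SH(\omega_t))$. It follows that $n^{-1}\sum_{t<n}\varphi(\omega_t)\to\mu(\varphi)$ almost surely. By uniform approximation, this holds for every continuous $\varphi$.

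The conditional expectation given $\mathcal F_{t-1}$ of the $t$th matrix in the statement is $Q(\omega_{t-1})$. Here $Q$ is continuous, because $h$ and $\pi_z$ are continuous and $\mathcal K$ preserves continuity. One more use of the martingale strong law gives the second limit, with $\Sigma^2=\mu(Q)$. □

### 2.3. The quenched CLT

THEOREM 1. *Assume* (A2), (A4) *and* (A5). *Then $\Sigma^2>0$ and, for $\mathbb P^e_\nu$-almost every history $\boldsymbol\theta$, we have $X_n/n\to v$ $\mathbf P_{\boldsymbol\theta}$-almost surely and*

$$\frac{X_n-nv}{\sqrt n}\Rightarrow\mathcal N(0,\Sigma^2)\qquad\text{under }\mathbf P_{\boldsymbol\theta}.$$

REMARK 2.2. Theorem 1 of [9] takes $\nu=\mu_e$, the stationary law of the environment. It requires $\xi>4$ and three further hypotheses:

- (A0) $\mathcal K$ and $S$ have unique stationary mixing laws $\mu_e$ and $\mu$, and $\mu_e$ is not carried by translation invariant configurations.
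- (A1) $\mu$ and $\mu_e$ are equivalent.
- (A3) $|\operatorname{Cov}_{\mu_e}(\varphi,\psi)|\le C_\varphi L^{-\xi}\|\varphi\|_\infty\|\psi\|_\infty$ for continuous $\varphi,\psi$ depending on sets of sites at distance $L$, with $\varphi$ local.

In [9], ellipticity is assumed $\mu_e$-almost everywhere, in a Fourier form equivalent to the hyperplane condition ([9], Remark 2.6). Since $\mu_e$ is stationary and, by uniqueness, shift invariant, this gives (A5) for $\nu=\mu_e$. We make no other use of (A0), and none of (A1) or (A3).

REMARK 2.3. Condition (2.3) is not written in [9], but a stronger one is used there. In display (3.5) of that paper, (2.2) is applied with $M$ of order $\ln\ln N$ and $L$ of order $\ln N$, and $C_M$ is absorbed into a generic constant. The resulting bound is useful only if $C_M\le e^{CM}$. In the examples of [9], $C_M$ grows polynomially. The Appendix shows that some growth condition is indispensable.

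To prove Theorem 1, fix $u\in\mathbb R^d\setminus\{0\}$ and put

$$m_t=\langle u,\widetilde X_t-\widetilde X_{t-1}\rangle,\qquad m'_t=\langle u,\widetilde Y_t-\widetilde Y_{t-1}\rangle,\qquad \sigma_u^2=\langle u,\Sigma^2u\rangle .$$

Let $b$ be a deterministic bound for $|m_t|$ and $|m_t'|$. The following estimate is proved in Section 3.

PROPOSITION 2.4. *We have $\sigma_u^2>0$ and, for $N\ge2$,*

$$\varepsilon_N:=\frac1N\sum_{t<N}\mathbf E\,\big|\mathbf E(m_{t+1}m'_{t+1}\mid\mathcal F_t)\big|\le\frac{C}{(\ln N)^2}.$$

PROOF OF THEOREM 1. The law of large numbers follows from Lemma 2.1 and Fubini's theorem, and $\Sigma^2>0$ by Proposition 2.4. For $0\le n\le N$, set

$$Z_{n,N}=\prod_{t=1}^n\Big(1+\frac{im_t}{\sqrt N}\Big),\qquad W_{n,N}=\mathbf E_{\boldsymbol\theta}(Z_{n,N}),$$

and define $Z'_{n,N}$ in the same way from $m'_t$. In the index $n$, $Z_{n,N}$ is an $\mathcal F_n$-martingale with mean $1$ and modulus at most $e^{b^2/2}$. Since $W_{n,N}$ depends only on $\theta_0,\dots,\theta_n$, it equals $\mathbf E(Z_{N,N}\mid\theta_0,\dots,\theta_n)$. So it too is a martingale with mean $1$.

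The walks are independent given $\boldsymbol\theta$, so $\mathbf E|W_{N,N}|^2=\mathbf E(Z_{N,N}\overline{Z'_{N,N}})$. Expand this product one time step at a time. The terms linear in $m_{t+1}$ or $m'_{t+1}$ have zero conditional mean, which leaves

$$\mathbf E|W_{N,N}-1|^2=\frac1N\sum_{t<N}\mathbf E\Big[Z_{t,N}\overline{Z'_{t,N}}\;\mathbf E(m_{t+1}m'_{t+1}\mid\mathcal F_t)\Big]\le e^{b^2}\varepsilon_N .\tag{2.5}$$

By Doob's $L^2$ inequality, $\mathbf E\max_{n\le N}|W_{n,N}-1|^2\le4e^{b^2}\varepsilon_N$. By Proposition 2.4, this is summable over $N=2^k$. From now on, let $N=N(n)$ be the power of $2$ with $n\le N<2n$. We have shown that

$$W_{n,N}\to1\qquad\text{almost surely as }n\to\infty.\tag{2.6}$$

Since $1+ix=\exp(ix+x^2/2+O(|x|^3))$ for small real $x$, and $h$ is bounded,

$$Z_{n,N}=\exp\Big(\frac{i\langle u,X_n-nv\rangle}{\sqrt N}+\frac1{2N}\sum_{t=1}^nm_t^2+O(N^{-1/2})\Big).$$

By Lemma 2.1, the uniformly bounded random variables

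$$e^{i\langle u,X_n-nv\rangle/\sqrt N}-e^{-n\sigma_u^2/(2N)}Z_{n,N}$$

therefore tend to $0$ $\mathbf P$-almost surely. Hence they tend to $0$ $\mathbf P_{\boldsymbol\theta}$-almost surely for almost every $\boldsymbol\theta$. Taking $\mathbf E_{\boldsymbol\theta}$ and using (2.6), we get

$$\mathbf E_{\boldsymbol\theta}\big(e^{i\langle u,X_n-nv\rangle/\sqrt N}\big)-e^{-n\sigma_u^2/(2N)}\to0\qquad\text{for almost every }\boldsymbol\theta.\tag{2.7}$$

By Fubini's theorem, almost every $\boldsymbol\theta$ satisfies (2.7) for Lebesgue-almost every $u$. Fix such a $\boldsymbol\theta$. Almost everywhere convergence of characteristic functions to a characteristic function implies weak convergence. (Integrate against $L^1$ functions, whose Fourier transforms are dense in $C_0(\mathbb R^d)$.)

Thus, along any subsequence on which $n/N\to s\in[1/2,1]$, we have $(X_n-nv)/\sqrt N\Rightarrow\mathcal N(0,s\Sigma^2)$. Equivalently, $(X_n-nv)/\sqrt n\Rightarrow\mathcal N(0,\Sigma^2)$ along it. Every subsequence has a further subsequence of this kind, and the theorem follows. □

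### 2.4. Weakly coupled Markov chains

Let $K(\theta,dy)$ be a weakly continuous probability kernel from $\Theta$ to $I$. Suppose that, given $\theta_t$, the coordinates $\theta_{t+1}^q$ are independent with laws $K(\tau^q\theta_t,\cdot)$. Let the numbers $d_q$ satisfy

$$\sup_{E\subset I\text{ Borel}}|K(\theta,E)-K(\tilde\theta,E)|\le d_q\quad\text{whenever $\theta,\tilde\theta$ differ only at $q$},\tag{2.8}$$

and put $\eta_0=\sum_qd_q$. Fix a probability vector $(a_z)_{z\in\Lambda}$ and put $D=\sum_z\|\pi_z-a_z\|_\infty$.

THEOREM 2. *Suppose that $\sum_{\|q\|\ge L}d_q\le CL^{-\xi}$ for some $\xi>0$ and all $L>0$, and that*

$$\eta:=\big(1+(1+|\Lambda|)D\big)\eta_0<1.\tag{2.9}$$

*Then the environment has a unique stationary law, and* (A2) *and* (A4) *hold, with $C_M=C(M+1)^{2d}$. In particular, the quenched CLT holds for every initial law satisfying* (A5).

REMARK 2.5. These hypotheses follow from (A6)–(A8) and (A9)(b) of [9]. So Theorem 2 contains the quenched CLT obtained there for this model. The extra smallness condition (A9)(c) served to prove (A1) and can be dropped. We do not reprove (A1) or (A3) for this model, since the CLT no longer depends on them.

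## 3. Proofs: the estimate for two walks

### 3.1. Distant walks

Let

$$\rho(L)=\sup\big\{|\mathbf E_{\theta,x,y}(m_1m_1')|:\ \theta\in\Theta,\ \|x-y\|\ge L\big\}.$$

LEMMA 3.1. *For all large $L$, $\rho(L)\le C(\ln L)^{-2}$.*

PROOF. Start the chain at $(\theta,x,y)$ with $\|x-y\|\ge L$, and let $T$ be an integer with $2\le T<L/(4R)$. Put

$$F=\langle u,X_T-x\rangle,\qquad F'=\langle u,Y_T-y\rangle,\qquad \Gamma_T(\theta,x,y)=\operatorname{Cov}(F,F').$$

By conditional independence, $\Gamma_T$ is the covariance of $\mathbf E(F\mid\boldsymbol\theta)$ and $\mathbf E(F'\mid\boldsymbol\theta)$. These functions are bounded by $CT$. They depend on the environment up to time $T$ in the cubes of radius $RT$ about $x$ and $y$, which are more than $L/2$ apart. By (2.2),

$$|\Gamma_T(\theta,x,y)|\le C\,C_{2RT}\,T^{2+\tilde\xi}L^{-\xi}.$$

The same bound holds for $\Gamma_{T-1}(\theta_1,X_1,Y_1)$, whose cubes lie inside the previous ones.

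By (2.4), $\mathbf E(X_T\mid\mathcal F_j)=\widetilde X_j+Tv-S^{T-j}h(\omega_j)$. Taking $j=0,1$ gives

$$\mathbf E(F\mid\mathcal F_1)-\mathbf E F=m_1+O(\eta^T),$$

and likewise for $F'$ and $m_1'$. The law of total covariance now yields

$$\mathbf E_{\theta,x,y}(m_1m_1')=\Gamma_T(\theta,x,y)-\mathbf E_{\theta,x,y}\,\Gamma_{T-1}(\theta_1,X_1,Y_1)+O(\eta^T).$$

Therefore

$$\rho(L)\le C\eta^T+C\,C_{2RT}\,T^{2+\tilde\xi}L^{-\xi}.\tag{3.1}$$

Choose $T=\lceil2\ln\ln L/\ln\eta^{-1}\rceil$. Then $\eta^T\le(\ln L)^{-2}$, and (2.3) gives $C_{2RT}\le\exp((\ln L)^{o(1)})=L^{o(1)}$. □

### 3.2. Close encounters

LEMMA 3.2. *We have $\sigma_u^2>0$ and, for all $L,N\ge1$,*

$$\sum_{t<N}\mathbf P(\|X_t-Y_t\|\le L)\le CL\sqrt N .$$

PROOF. The martingale $J_t=\langle u,\widetilde X_t-\widetilde Y_t\rangle$ starts at $0$, has increments bounded by $2b$, and equals $\langle u,X_t-Y_t\rangle+O(1)$.

By (A5), there are $z,z'\in\Lambda_0$ with $\langle u,z-z'\rangle\ne0$. Given $\mathcal F_t$, with probability at least $\gamma^{2k}$, the next $k$ steps of $X$ all equal $z$ and those of $Y$ all equal $z'$. Fix $k$ so large that this forces $|J_{t+k}-J_t|\ge1$. Then

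$$\mathbf E\big((J_{t+k}-J_t)^2\mid\mathcal F_t\big)\ge\gamma^{2k}.\tag{3.2}$$

Thus $\mathbf EJ_n^2\ge\lfloor n/k\rfloor\gamma^{2k}$. On the other hand, $\mathbf EJ_n^2\le4\sum_{t\le n}\mathbf Em_t^2=4n(\sigma_u^2+o(1))$ by Lemma 2.1 and bounded convergence. Hence $\sigma_u^2>0$.

For $r\ge2kb$, let $\psi(x)=x^2$ on $[-2r,2r]$, continued outside this interval by its tangent lines. Then $\psi$ is convex and $0\le\psi(x)\le4r|x|$. We claim that

$$\mathbf E(\psi(J_{t+k})\mid\mathcal F_t)-\psi(J_t)\ge\gamma^{2k}\,\mathbf 1_{\{|J_t|\le r\}}.$$

If $|J_t|\le r$, then both $J_t$ and $J_{t+k}$ lie where $\psi$ is quadratic, and the claim is (3.2). Otherwise it is Jensen's inequality. Taking expectations and summing over $t<N$, we obtain

$$\gamma^{2k}\sum_{t<N}\mathbf P(|J_t|\le r)\le\sum_{t=N}^{N+k-1}\mathbf E\psi(J_t)\le 4r\sum_{t=N}^{N+k-1}(\mathbf EJ_t^2)^{1/2}\le Cr\sqrt N .$$

Finally, $\|X_t-Y_t\|\le L$ implies $|J_t|\le CL$, so we may take $r=CL$. □

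PROOF OF PROPOSITION 2.4. Positivity is part of Lemma 3.2. By the Markov property, $|\mathbf E(m_{t+1}m'_{t+1}\mid\mathcal F_t)|$ is at most $\rho(L)$ when $\|X_t-Y_t\|\ge L$. It is always at most $b^2$. Lemma 3.2 therefore gives

$$\varepsilon_N\le\rho(L)+CLN^{-1/2}.$$

Take $L=N^{1/4}$ and apply Lemma 3.1. □

This completes the proof of Theorem 1.

REMARK 3.3. Condition (2.3) was used only in the last line of the proof of Lemma 3.1. Without it, (3.1) still gives $\rho(L)\to0$, hence $\varepsilon_N\to0$. The law of large numbers and $\Sigma^2>0$ are unaffected. By (2.5), the quenched characteristic functions then converge to the Gaussian one in probability.

## 4. Proofs: the coupled chains

We prove Theorem 2 by the classical Dobrushin–Vasershtein coupling [18]. Redig and Völlering [17] also use couplings and summed oscillations to transfer mixing to the environment seen from the particle.

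### 4.1. Spread of a discrepancy

For continuous $f$, let $\delta_q(f)$ be the largest change in $f$ caused by changing only the coordinate $q$. Put $[f]=\sum_q\delta_q(f)$. Changing one coordinate at a time and using continuity gives

$$|f(\theta)-f(\tilde\theta)|\le\sum_q\delta_q(f)\mathbf 1_{\{\theta^q\ne\tilde\theta^q\}}.$$

In particular, $\operatorname{osc}f:=\max f-\min f\le[f]$. In the same way, for arbitrary $\theta,\tilde\theta$, the left side of (2.8) is at most $\sum_qd_q\mathbf 1_{\{\theta^q\ne\tilde\theta^q\}}$.

Run two copies of the environment, coupling the updates maximally at each site and independently over sites. If the copies initially differ only at $q$, induction on $n$ gives

$$\operatorname{Prob}(\theta_n^p\ne\tilde\theta_n^p)\le d^{*n}_{q-p},\tag{4.1}$$

where $d^{*n}$ is the $n$-fold convolution of $(d_q)$. The case $n=1$ shows that

$$[\mathcal Kf]\le\eta_0[f].\tag{4.2}$$

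### 4.2. Time mixing

LEMMA 4.1. *For any environment as in Section 2.1, conditions* (4.2) *and* (2.9) *imply* (A2), *and the same estimate for $\mathcal K$ with a measure $\mu_e$. The measures $\mu$ and $\mu_e$ are the unique stationary laws of $S$ and $\mathcal K$.*

PROOF. Let $F=\mathcal Kf$, and let $c$ be the midpoint of its range. If $\theta,\tilde\theta$ differ only at $q$, then by (2.1)

$$Sf(\theta)-Sf(\tilde\theta)=\sum_z\pi_z(\theta)\big(F(\tau^z\theta)-F(\tau^z\tilde\theta)\big)+\sum_z\big(\pi_z(\theta)-\pi_z(\tilde\theta)\big)\big(F(\tau^z\tilde\theta)-c\big).$$

The first sum is bounded by $\sum_z\|\pi_z\|_\infty\delta_{q-z}(F)$. The second vanishes unless $q\in\Lambda$, and is then bounded by $D\operatorname{osc}F$. Summing over $q$ gives

$$[Sf]\le(1+D+|\Lambda|D)[F]\le\eta[f].$$

So $\operatorname{osc}S^n\varphi\le2M\eta^n\|\varphi\|_\infty$ when $\varphi$ depends on $M$ sites.

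By compactness, $S$ has a stationary law $\mu$. For any such law, $\mu(\varphi)$ lies between the extreme values of $S^n\varphi$. This proves (A2) and uniqueness. The same reasoning applies to $\mathcal K$, by (4.2). □

### 4.3. Locality

Put $G=\sum_{n\ge0}d^{*n}$, so that $\sum_qG_q=(1-\eta_0)^{-1}$. If $n$ vectors have a sum of norm at least $L$, one of them has norm at least $L/n$. Hence

$$\sum_{\|q\|\ge L}G_q\le C\sum_{n\ge1}n\eta_0^{n-1}(L/n)^{-\xi}\le CL^{-\xi}.\tag{4.3}$$

Let $f,f'$ be as in (A4). By (4.1), changing $\theta_t^q$ changes the conditional expectation of $f$ given $\theta_0,\dots,\theta_t$ by at most $2\|f\|_\infty\sum_{x\in A}G_{q-x}$.

Reveal the variables $\theta_t^q$ for $t=1,\dots,s$ in turn, one site at a time. The coordinates of $\theta_t$ are independent given the past. So the martingale increment of $f$ at $(t,q)$ obeys the same bound, and similarly for $f'$. By orthogonality of martingale increments,

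$$|\operatorname{Cov}_{\mathbb P^e_\theta}(f,f')|\le4s\|f\|_\infty\|f'\|_\infty\sum_{x\in A,\,y\in B}\ \sum_qG_{q-x}G_{q-y}.$$

For each $q$, one of $\|q-x\|$ and $\|q-y\|$ exceeds $L/2$. By (4.3), the inner sum is at most $CL^{-\xi}$. Since $|A|,|B|\le(M+1)^d$, this proves (A4) with $\tilde\xi=1$, and hence Theorem 2. □

## APPENDIX: A GROWTH CONDITION ON $C_M$ IS NEEDED

A random drift shared by all sites destroys the quenched CLT; see [13], Example 1.1. We hide such a drift in correlations that no small window can detect.

PROPOSITION A.1. *There is a model with $d=1$ and $\nu=\mu_e$ which satisfies* (A0)–(A3), (A5) *and* (2.2), *for every $\xi>0$, and for which the quenched CLT fails.*

PROOF. *Construction.* For $t,x\in\mathbb Z$ and levels $m\ge1$, take the following independent variables:

- symmetric $U_t^{x,m}\in\{-1,0,1\}$, nonzero with probability $2^{-m}$;
- fair signs $\zeta_t^{x,m}$;
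- $r_t^x\in\{0,1\}$, equal to $1$ with probability $1/4$.

For integers $L_m$ to be chosen later, set

$$\sigma_t^{x,m}=\operatorname{sign}\sum_{|y-x|\le L_m}\zeta_t^{y,m},\qquad V_t^{x,m}=\sigma_t^{x,m}\,U_t^{x-m+1,m}.$$

Given $\sigma$, the field $V$ has the same product law as $U$. Write $U_t^x$ and $V_t^x$ for the sequences over all levels, and define

$$\theta_t^x=(U_t^x,w_t^x),\qquad w_t^x=(V_t^x,\ r_t^xV_{t-1}^x,\ r_t^xr_{t-1}^xV_{t-2}^x,\ \dots).$$

The single-site space is a countable product of finite sets. Since $w_t^x=(V_t^x,r_t^xw_{t-1}^x)$, this is a stationary, shift invariant Feller chain. Put

$$\alpha_t^x=\frac14\sum_m2^{-m}U_t^{x,m},\qquad \beta_t^x=\frac14\sum_m2^{-m}\,r_t^x\cdots r_{t-m+1}^x\,V_{t-m}^{x,m}.$$

Both are continuous functions of $\theta_t^x$. Let the walk have jump probabilities

$$(\pi_1,\pi_0,\pi_{-1},\pi_{-2})=\tfrac14\,(1,\ 1+\alpha,\ 1-\alpha+\beta,\ 1-\beta).$$

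These are all at least $1/8$, so (A5) holds.

*Conditions* (A0) *and* (A2). Drive two copies of the environment with the same variables. A discrepancy does not spread, and it survives one step with probability at most $1/4$. So (4.2) holds with $\eta_0=1/4$. With $|\Lambda|=5$ and $D\le1/4$, Lemma 4.1 applies. It gives (A2), uniqueness and mixing. The remaining clause of (A0) holds because the $U_0^x$ are i.i.d. and nonconstant.

*Condition* (A1). We use an $L^2$ argument in the spirit of [1], with norms taken in $L^2(\mu_e)$. Let $\mu_e(f)=0$. Then $F=\mathcal Kf$ is a centered function of the independent variables $w_0^x$. It has an orthogonal Hoeffding expansion $F=\sum_AF_A$ over finite nonempty sets of sites, where $F_A$ depends on the variables in $A$ and is centered in each of them.

Let $\mathcal R=\{x:r_1^x=1\}$. The state $\theta_1$ is determined by $U_1,\zeta_1,r_1$ and $(w_0^x)_{x\in\mathcal R}$. Given these, the conditional mean of $F(\theta_0)$ is $\sum_{A\subset\mathcal R}F_A$. Its second moment is $\sum_A4^{-|A|}\|F_A\|_2^2\le\|F\|_2^2/4$. Hence

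$$\|F\|_2^2=\mathbf E\big(f(\theta_1)F(\theta_0)\big)\le\tfrac12\|f\|_2\|F\|_2 .$$

Thus $\|\mathcal Kf\|_2\le\frac12\|f\|_2$ and, by (2.1), $\|Sf\|_2\le\frac58\|f\|_2$ for centered $f$.

For any continuous $f$, centering after each application of $S$ gives

$$|\mu_e(S^{n+1}f)-\mu_e(S^nf)|\le(5/8)^{n+1}\|f\|_2 .$$

So $|\mu(f)|\le C\|f\|_2$, and $\mu$ has a density $\phi\in L^2(\mu_e)$. Conversely, suppose $\mu(E)=0$. Since $S\ge\mathcal K/8$ on nonnegative functions, $\mu_e(\phi\,\mathcal K^n\mathbf 1_E)=0$ for all $n$. Letting $n\to\infty$ gives $\mu_e(E)=0$.

*Conditions* (2.2) *and* (A3). Let $A$ have diameter at most $M$, and let $B$ be any set at distance at least $L$ from $A$. We may assume $L>\max_{m\le M+1}(2L_m+m)$, because smaller $L$ can be absorbed into $C_M$. The fields $(U_t^{\cdot,m},V_t^{\cdot,m})$ are independent for different $(t,m)$. Compare their restrictions to $A$ and to $B$.

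- For $m\le M+1$, the two restrictions use disjoint sets of variables.
- For $M+1<m\le L$, the sets $A$, $A-m+1$ and $B\cup(B-m+1)$ are disjoint. Given $\sigma$, the restrictions are therefore independent, and the law of the restriction to $A$ does not depend on $\sigma$. So they are independent.
- At a given time, all levels $m>L$ vanish on $A$, except with probability at most $2(M+1)2^{-L}$.

This bounds the covariance in (2.2) by $Cs(M+1)2^{-L}\|f\|_\infty\|f'\|_\infty$. The same bound with $s=1$ gives (A3). Indeed, negative times enter $\theta_0$ only through $V$ and $r$, which are independent over sites.

*Failure of the CLT.* Consider a path $(x_t)$ with steps $z_t=x_{t+1}-x_t\in\{-2,-1,0,1\}$ for $0\le t<N$. Say that it has an *$m$-block at $t$* if

$$(z_t,\dots,z_{t+m-1})=(0,1,\dots,1)\quad\text{and}\quad z_{t+m}\in\{-1,-2\}.$$

Distinct blocks occupy disjoint time intervals.

Expand the quenched probability of the path in the variables $U$, and average over $U$. By symmetry, a term survives only if each of its variables $U_t^{x,m}$ occurs twice, once through $\alpha$ at time $t$ and once through $\beta$ at time $t+m$. This requires $z_t\in\{0,-1\}$, $x_{t+m}-x_t=m-1$ and $z_{t+m}\in\{-1,-2\}$, which is exactly an $m$-block at $t$. Averaging over $r$ as well, the probability of the path given $\sigma$ is

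$$4^{-N}\prod_{\text{blocks }(t,m)}\big(1\pm c_m\sigma_t^{x_{t+m},m}\big),\qquad c_m=\frac{32^{-m}}{16},\tag{A.1}$$

with the plus sign when $z_{t+m}=-1$. Averaging over the signs of a level removes the factors of that level. In particular, the annealed steps are i.i.d. and uniform, so $v=-1/2$.

Fix $m$ and condition only on the signs of level $m$. Suppose first that they equal $s_t$ at all sites. By (A.1), the walk is then obtained from i.i.d. uniform steps by redrawing the last step of each $m$-block from $\{-1,-2\}$, with probabilities $(1\pm c_ms_t)/2$. Call this law $P_s$. Under it the steps are $m$-dependent, and

$$E_s(X_N+N/2)=4^{-m-1}c_m\sum_{0\le t<N-m}s_t,\qquad \operatorname{Var}_sX_N\le CmN .$$

For independent fair signs, $\limsup_NN^{-1/2}\sum_{t<N}s_t=\infty$ almost surely. By Chebyshev's inequality, there is thus an integer $n_m$ such that, with probability at least $3/4$ over $s$,

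$$\max_{1\le N\le n_m}P_s\big(X_N+N/2\ge m\sqrt N\big)\ge\tfrac12 .$$

This $n_m$ does not depend on the sequence $(L_j)$. Choose $L_m$ so large that, with probability at least $3/4$, $\sigma_t^{x,m}=\sigma_t^{0,m}$ for all $0\le t\le n_m$ and $|x|\le2n_m$. The $\sigma_t^{0,m}$ are independent fair signs, so conditioning on the signs of level $m$ gives

$$\mathbf E\,\sup_{N\ge1}\mathbf P_{\boldsymbol\theta}\big(X_N-Nv\ge m\sqrt N\big)\ge\tfrac14\qquad\text{for every }m .$$

If the quenched CLT held, the quenched laws of $(X_N-Nv)/\sqrt N$ would almost surely be tight. The left side would then tend to $0$ as $m\to\infty$, a contradiction. □

## REFERENCES

[1] Avena, L., Blondel, O. and Faggionato, A. (2018). Analysis of random walks in dynamic random environments via $L^2$-perturbations. *Stochastic Process. Appl.* **128**. arXiv:1602.06322.

[2] Bandyopadhyay, A. and Zeitouni, O. (2006). Random walk in dynamic Markovian random environment. *ALEA* **1** 205–224.

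[3] Bethuelsen, S. A. and Völlering, F. (2016). Absolute continuity and weak uniform mixing of random walk in dynamic random environment. *Electron. J. Probab.* **21**. arXiv:1601.07710.

[4] Boldrighini, C., Minlos, R. A. and Pellegrinotti, A. (2000). Random walk in a fluctuating random environment with Markov evolution. In *On Dobrushin's Way* 13–35. Amer. Math. Soc., Providence, RI.

[5] Boldrighini, C., Minlos, R. A. and Pellegrinotti, A. (2004). Random walks in quenched i.i.d. space–time random environment are always a.s. diffusive. *Probab. Theory Related Fields* **129** 133–156.

[6] Bolthausen, E. (1989). A note on the diffusion of directed polymers in a random environment. *Comm. Math. Phys.* **123** 529–534.

[7] Bolthausen, E. and Sznitman, A.-S. (2002). On the static and dynamic points of view for certain random walks in random environment. *Methods Appl. Anal.* **9** 345–375.

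[8] Breiman, L. (1960). The strong law of large numbers for a class of Markov chains. *Ann. Math. Statist.* **31** 801–803.

[9] Dolgopyat, D., Keller, G. and Liverani, C. (2008). Random walk in Markovian environment. *Ann. Probab.* **36** 1676–1710.

[10] Dolgopyat, D. and Liverani, C. (2008). Random walk in deterministically changing environment. *ALEA* **4** 89–116.

[11] Dolgopyat, D. and Liverani, C. (2009). Non-perturbative approach to random walk in Markovian environment. *Electron. Commun. Probab.* **14** 245–251.

[12] Gordin, M. I. (1969). The central limit theorem for stationary processes. *Dokl. Akad. Nauk SSSR* **188** 739–741.

[13] Joseph, M. and Rassoul-Agha, F. (2011). Almost sure invariance principle for continuous-space random walk in dynamic random environment. *ALEA* **8**. arXiv:1004.0920.

[14] Maxwell, M. and Woodroofe, M. (2000). Central limit theorems for additive functionals of Markov chains. *Ann. Probab.* **28** 713–724.

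[15] McLeish, D. L. (1974). Dependent central limit theorems and invariance principles. *Ann. Probab.* **2** 620–628.

[16] Rassoul-Agha, F. and Seppäläinen, T. (2005). An almost sure invariance principle for random walks in a space–time random environment. *Probab. Theory Related Fields* **133** 299–314.

[17] Redig, F. and Völlering, F. (2013). Random walks in dynamic random environments: A transference principle. *Ann. Probab.* **41**. arXiv:1211.0830.

[18] Vasershtein, L. N. (1969). Markov processes over denumerable products of spaces describing large systems of automata. *Problems Inform. Transmission* **5** 47–52.
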